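\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Verifying the equations of a fake projective plane by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof that the $84$ cubics of Borisov and Keum define a bicanonically embedded fake projective plane. A computer is needed only for the dimension and degree of their zero scheme. Everything else is deduced by hand from the action of a group of order $21$.
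\end{abstract}

\maketitle

\section{Introduction}
A fake projective plane is a smooth complex surface of general type with Betti numbers $1,0,1,0,1$. By \cite{PY,CS} there are fifty conjugate pairs of them, all arithmetic quotients of the ball. The first equations of such a surface were announced by Borisov and Keum in \cite{BK17} and published in \cite{BK20}. This note concerns the proof that these equations are correct.

\medskip
We write $(t,x_1,x_2,x_3,y_1,y_2,y_3,z_1,z_2,z_3)$ for their coordinates $(U_0,\ldots,U_9)$ on $\Cc\Pp^9$ and give them the weights
$$
(0,6,5,3,1,2,4,1,2,4)\bmod 7.
$$
Let $g_7$ multiply a coordinate of weight $r$ by $\xi^r$, where $\xi=\exp(2\pi\ii/7)$, and let $g_3$ shift the indices $1\to2\to3\to1$. They generate a non-abelian group $G$ of order $21$. The two shifts of a polynomial $f$ are denoted by $f'$ and $f''$. We put
$$
s=\ii\sqrt7,\qquad w=\tfrac12(1+s),\qquad v=\tfrac12(1-s),
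$$
so that $w+v=1$ and $wv=2$.

Tables \ref{tab1} and \ref{tab2} list thirty cubics $f_k$, each a nonzero multiple of the cubic $eq_k$ of \cite{BK20}. The first three are invariant under $g_3$, and the others give $81$ cubics when shifts are included. Let $R$ be the quotient of the polynomial ring by these $84$ cubics. The group $G$ acts on $Z=\operatorname{Proj}R$.

\begin{theorem}[Borisov--Keum]\label{main}
The scheme $Z$ is a fake projective plane, and its embedding in $\Cc\Pp^9$ is given by the complete linear system $|2K_Z|$.
\end{theorem}

The proof in \cite{BK17,BK20} rests on five computer calculations. They concern the Hilbert series, the common zeros of certain $7\times7$ Jacobian minors, a free resolution of length seven, the number $\chi(2K_Z)$, and the space $\operatorname{Hom}(\Oo(K_Z),\Oo_Z(1))$. Later verifications of fake projective planes follow much the same pattern, see \cite{BF} and \cite[Section 3.7]{BW}. The recent variant for fake quadrics in \cite{BR} also leaves smoothness and the canonical class to the computer.

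\medskip
We dispense with the last four calculations. Of the first we keep only the leading term $18k^2$ of the Hilbert polynomial, that is,
\begin{equation}\label{input}
\dim Z=2,\qquad \deg Z=36.
\end{equation}
This is read off from one Gr\"obner basis of the cubics over $\Qq(\sqrt{-7})$. It was computed in Magma by Borisov and Keum, and we have neither repeated nor replaced that computation. So the proof below is not entirely free of computer algebra. However, \eqref{input} does not even say that $Z$ is reduced or irreducible, and every other calculation is written out.

\medskip
The idea is to check smoothness only at the points with nontrivial stabilizer. Whatever else could go wrong then happens in orbits of size $21$, and the invariants of $Z$ are too small to allow this. The hyperplane section $t=0$ supplies the necessary bounds. That this section is a double curve was found by computer in \cite[Section 2]{BK20}, see also \cite{BJLM}; here it is proved and used to establish the theorem. The fixed points of $g_7$ were used in \cite{BK17} to select Jacobian minors. The local actions we find are those determined by Keum \cite{K08} for surfaces already known to be fake projective planes.

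\medskip
Section \ref{ring} shows that $R$ is Cohen--Macaulay, Section \ref{fixed} treats the fixed points, and Section \ref{curve} treats the section $t=0$. The theorem is proved in Section \ref{proof}. Twice we reduce modulo $11$, always by $w\mapsto5$, $v\mapsto7$, $s\mapsto-2$.

\section{The coordinate ring}\label{ring}

\begin{lemma}\label{free}
As a module over $A=\Cc[z_1,z_2,z_3]$, the ring $R$ is isomorphic to $A\oplus A(-1)^{7}\oplus A(-2)^{28}$.
\end{lemma}

\begin{proof}
Set $z_1=z_2=z_3=0$. We claim that the equations then kill all $84$ cubic monomials in the other seven variables. It suffices to check this modulo $11$ and, by symmetry, in weights $0$, $1$ and $6$. Each weight has twelve monomials.

In weight $0$, put $a=x_1x_2x_3$ and $b=y_1y_2y_3$. The equations $f_7,f_4,f_{10}$ and their shifts give
$$
tx_2y_2=-a+4b,\qquad x_1^2y_2=-3b,\qquad x_3y_2^2=3a+4b
$$
and the shifts of these relations. Then $f_2$ gives $t^3=2a-2b$. Now $f_1=a-2b$ and $f_3=a-5b$, so $a=b=0$.

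In the other two weights we solve for one monomial at a time.
{\small
$$
\begin{array}{ll|ll}
\multicolumn{2}{c|}{(a,b,c)=(x_1^2x_3,\,tx_2x_3,\,tx_1y_2)}&
\multicolumn{2}{c}{(a,b,c,d)=(t^2x_1,\,x_2^2x_3,\,x_1x_3y_3,\,y_1^2y_3)}\\[.2em]
\hline
f_{19}:&t^2y_1=0&f_{25}:&x_3y_1y_2=2a+4b-3c+3d\\
f_{13}:&ty_3^2=-2a-2b&f_{34}:&x_1x_2y_2=a-5b+c+2d\\
f_{24}:&x_1x_2y_3=-4b-c&f_{26}:&x_2y_3^2=2a+4b+5c+4d\\
f_{21}:&x_3y_1y_3=a+2b+5c&f_{35}:&tx_2y_1=-a+2b+3d\\
f_{14}:&y_2^2y_3=-4a+2b-4c&f_{27}:&ty_2y_3=-2b-2c\\
f_{22}:&x_2y_1y_2=3b+5c&f_{30}:&x_1^2y_1=-4a-5c+5d\\
f_{15}:&x_3^2y_2=4a-2b+5c&f_{36}:&tx_3^2=a+4b-4c+4d\\
f_{17}:&x_2^3=2a-2b+3c&f_{28}:&y_2^3=2a-4b+3c-2d\\
f_{20}:&x_1y_1^2=-a+3b+c&&
\end{array}
$$
}
The remaining equations of weight $1$ become
$$
f_{18}=4a+b,\qquad f_{23}=-4a+3b-2c,\qquad f_{16}=3a-b+3c,
$$
with determinant $1$ in $\Ff_{11}$. Those of weight $6$ become
\begin{align*}
f_{32}&=2a-4b+d,& f_{29}&=3b-5c+2d,\\
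f_{33}&=a+5b-2c-2d,& f_{31}&=4a-5c-3d.
\end{align*}
They give in turn $d=4b-2a$, $c=-3a$, $b=0$ and $a=0$. This proves the claim.

By Nakayama's lemma, the $36$ monomials of degree at most two in $t,x_i,y_i$ generate $R$ over $A$. By \eqref{input} the rank of $R$ is $36$, so they satisfy no relations.
\end{proof}

Thus $R$ is Cohen--Macaulay and $Z$ has pure dimension two. Pushing forward to $\operatorname{Proj}A=\Cc\Pp^2$ gives
\begin{equation}\label{coh}
h^0(\Oo_Z)=1,\qquad h^1(\Oo_Z)=h^2(\Oo_Z)=0,\qquad \chi(\Oo_Z(-1))=28.
\end{equation}

\section{Fixed points}\label{fixed}
Let $P_i$ be the point whose only nonzero coordinate is $z_i$. We will use the $G$-invariant quadrics $q_1=\sum x_iy_i$ and $q_2=\sum x_iz_i$.

\begin{lemma}\label{seven}
The fixed points of $g_7$ on $Z$ are $P_1,P_2,P_3$, and they are smooth points. In the chart $z_1=1$ there are local analytic coordinates $\alpha,\gamma$ on $Z$ at $P_1$, of weights $1$ and $3$, such that
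$$
t=(\text{unit})\cdot(\gamma^2-h(\alpha)),\qquad h\in\alpha^{13}\,\Cc\{\alpha^7\}.
$$
For the grading $\deg\alpha=1$, $\deg\gamma=3$, the parts of lowest degree of $x_i$ and $q_j$ are
\begin{equation}\label{lead}
\begin{gathered}
x_1\approx 8v^3\alpha^5-4v^2\alpha^2\gamma,\qquad x_2\approx16\alpha^4+4v\alpha\gamma,\qquad x_3\approx-2v\alpha^2,\\
q_1\approx2v\alpha^2\gamma,\qquad q_2\approx8\alpha^2\gamma.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The fixed locus of $g_7$ in $\Cc\Pp^9$ consists of the coordinate points of $t,x_1,x_2,x_3$ and the three lines with coordinates $(y_i:z_i)$. The four points are excluded by $f_2$ and by $f_{16}$ with its shifts. On the line $(y_2:z_2)$ we have $f_{28}=8y_2^2(2y_2+z_2)$ and $f_{29}=4y_2^2z_2$, so $y_2=0$. The points $P_i$ lie on $Z$ because no equation contains $z_i^3$.

At $P_1$ the linear parts of $f_{35}',f_{31},f_7'',f_{15},f_{19}',f_{31}'',f_{19}''$ are nonzero multiples of
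$$
x_3,\quad z_3+2y_3,\quad x_2,\quad x_1,\quad t,\quad y_1,\quad z_2.
$$
So $Z$ is smooth there, with local coordinates $\alpha=y_2$ and $\gamma=y_3-4w\alpha^3$. A function of weight $r$ involves only monomials in $\alpha,\gamma$ of degree congruent to $r$ modulo $7$. As $y_1$ vanishes at $P_1$ and $z_2$ has no linear term, the series $x_3,z_3,x_2,x_1,t,y_1,z_2$ start in degrees at least $2,3,4,5,6,7,8$. The lowest terms of the first five equations are therefore
\begin{gather*}
-w^2x_3-4wy_2^2,\qquad wz_3+2wy_3+8y_2^3,\\
2wx_2+4(y_2z_3-x_3^2-2y_2y_3),\qquad wx_1+2x_3z_3-4wx_3^2y_2,\\
t+z_3^2+v^3x_2x_3+2vx_1y_2.
\end{gather*}
Solving them in turn gives $z_3\approx4v^2\alpha^3-2\gamma$, the formulas \eqref{lead}, and $t\approx-4\gamma^2$.

By Weierstrass preparation, $t$ is a unit times $\gamma^2+a(\alpha)\gamma+b(\alpha)$. By uniqueness, $a$ and $b$ have weights $3$ and $6$. Since $t\approx-4\gamma^2$, they are divisible by $\alpha^{10}$ and $\alpha^{13}$. It remains to replace $\gamma$ by $\gamma+a/2$, which does not affect \eqref{lead}.
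\end{proof}

\begin{lemma}\label{three}
Every fixed point of $g_3$ on $Z$ is a smooth point with $t\neq0$, at which the eigenvalues of $g_3$ are the two primitive cube roots of unity. The number of these points is divisible by $3$.
\end{lemma}

\begin{proof}
A fixed point has $x_i=\epsilon^ix$, $y_i=\epsilon^{i-1}y$, $z_i=\epsilon^{i-1}z$, where $\epsilon^3=1$, and $t=0$ unless $\epsilon=1$. Here $f_1=x^3+6vx^2y-4v^3y^3$. If $y=0$, then $f_1,f_{31},f_2$ force $x=z=t=0$, both over $\Cc$ and in characteristic $11$. So we may take $y=1$, and then $\kappa=x/v$ satisfies
$$
\kappa^3+6\kappa^2-4=0.
$$
This cubic is irreducible over $\Qq$, hence over $\Qq(w)$, and it has the simple root $3$ modulo $11$. Extend $w\mapsto5$, $\kappa\mapsto3$ to a place of $\Cc$ with values in $\overline{\Ff}_{11}$. The reduction of our point again has $y\neq0$, so it has $y=1$ and $x=-1$.

Suppose $\epsilon\neq1$. Then $f_2$ gives $z^3=(-3)^3$, and $f_4/4=z^2+2z-3-\epsilon^2(z-2)$. At $z=-3,-3\epsilon,-3\epsilon^2$ this equals $5\epsilon^2$, $5\epsilon$, $5\epsilon+1$. None of these vanishes, since $\epsilon\notin\Ff_{11}$.

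So $\epsilon=1$. Up to nonzero factors, $f_{17},f_{18},f_{23}$ now become
$$
t+2z^2+5z+4,\qquad t+z^2-2z+3,\qquad z^2+2z+3.
$$
They generate the ideal $(z+4,t+5)$. Thus $t\neq0$ and, as the root $3$ is simple, there is no nonzero invariant tangent vector.

At the point $(t,x,y,z)=(-5,-1,1,-4)$, the partial derivatives of $f_4$ and $f_{23}$ with respect to $x_1,x_2,x_3,y_1,y_2,y_3$ are
$$
(4,4,-4,0,-4,5)\qquad\text{and}\qquad(-1,-2,-1,5,2,4).
$$
Each of the other two eigenspaces of $g_3$ in the ambient tangent space is given by $dt=0$ and $(dx_i,dy_i,dz_i)=\eta^{i-1}(a,b,c)$, for a primitive cube root of unity $\eta$. On it $df_4$ and $df_{23}$ are independent, because the coefficients of $a,b$ have determinant
$$
\det\begin{pmatrix}3\eta^2&5\eta^2-4\eta\\-\eta&1-2\eta\end{pmatrix}=\eta.
$$
Ranks can only drop under reduction. So on the tangent space of $Z$ at the original point the eigenvalue $1$ does not occur, and the other two occur at most once. As $Z$ has pure dimension two, the first assertion follows.

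In particular the fixed points are finite in number. The automorphisms of $\Cc$ over $\Qq(w)$ permute the three values of $\kappa$ transitively, so each value occurs equally often.
\end{proof}

Every nontrivial element of $G$ is conjugate to a power of $g_7$ or $g_3$. Hence $G$ acts freely on the singular locus of $Z$, and on the section $t=0$ away from the $P_i$.

\section{The invariant hyperplane section}\label{curve}
Let $D$ be the hyperplane class and let $H\subset Z$ be the subscheme $t=0$.

\begin{proposition}\label{double}
The surface $Z$ is smooth along $H$, and $H=2C$ for a smooth connected curve $C$ of degree $18$ and genus $10$. Moreover, $2D|_C\sim2K_C$.
\end{proposition}

\begin{proof}
Let $C$ be the reduced union of the components of $H$ that pass through some $P_i$. By Lemma \ref{seven} it is a curve, along which $t$ vanishes to order $m=2$ if $h=0$ and to order $m=1$ otherwise. Let $\widetilde C$ be its normalization.

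\medskip
\emph{Step 1: $C$ is the support of $H$.}
On a branch of $C$ at $P_1$ we have $\ord\gamma\geq\frac{13}2\ord\alpha$. By \eqref{lead}, the invariant cubic $x_1x_2x_3$ has order $11\ord\alpha$ on it. The orders of $\alpha$ on the branches add up to $2/m$. The zeros of $x_1x_2x_3$ away from the $P_i$ form free orbits, so
$$
3\deg C=66/m+21j,\qquad j\geq0.
$$
Also $3$ divides $\deg C$, because $g_3$ acts freely on the zeros of $x_1+x_2+x_3$ on $\widetilde C$. So $m\deg C=22+7mj$ is at least $36=\deg Z$. By B\'ezout's theorem, every component of $Z$ passes through some $P_i$, and $H$ is a curve with cycle $mC$.

It follows that $R/tR$ is Cohen--Macaulay of dimension two, and so equals $\bigoplus_kH^0(\Oo_H(k))$. In particular $H$ has no embedded points, and $q_1,q_2$ are linearly independent on $H$. By \eqref{coh},
\begin{equation}\label{cohH}
\chi(\Oo_H)=-27,\qquad h^1(\Oo_H)=28.
\end{equation}

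\medskip
\emph{Step 2: $m=2$.}
There are at most two branches at each $P_i$, so $g_7$ preserves each branch and each component of $\widetilde C$. Since $\ord\alpha$ is $1$ or $2$, it acts at every fixed point of $\widetilde C$ by $\xi$, $\xi^2$ or $\xi^4$. Thus the local monodromies of $\widetilde C\to\widetilde C/\langle g_7\rangle$ lie in $\{1,2,4\}\subset\Zz/7\Zz$. On each component they add up to zero. So each component contains at least three fixed points, and none is rational.

If $h\neq0$ and $\ord h\geq20$, then $H=C$ has three singular points with $\delta$-invariant at least $10$. This gives $\chi(\Oo_{\widetilde C})\geq-27+30>0$, which requires a rational component. Hence $h=0$ or $\ord h=13$.

In both cases $C$ has one branch at each $P_i$. So $g_7$ has just three fixed points on $\widetilde C$, and $\widetilde C$ is connected. The curve $B=\widetilde C/G$ has the connected unramified triple cover $\widetilde C/\langle g_7\rangle$, so $g(B)\geq1$. Therefore
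\begin{equation}\label{gon}
\text{nonconstant $G$-invariant functions on $\widetilde C$ have degree $\geq42$.}
\end{equation}
If $\ord h=13$, then $H=C$, and $\ord\alpha=2$, $\ord\gamma=13$ on the branch at $P_1$. The terms of $q_j$ omitted in \eqref{lead} have degree at least $12$, so $q_j$ vanishes to order $17$ over each $P_i$. Then $q_1/q_2$ is nonconstant of degree at most $72-51=21$, contrary to \eqref{gon}. Hence $h=0$, $m=2$ and $\deg C=18$.

\medskip
\emph{Step 3: $C$ is smooth.}
The Hurwitz formula gives $g(\widetilde C)=10+21(g(B)-1)$. The singular points of $C$ form free orbits, so $h^1(\Oo_C)-g(\widetilde C)$ is a nonnegative multiple of $21$. But $h^1(\Oo_C)\leq h^1(\Oo_H)=28$. So $C$ is smooth of genus $10$ and $B$ is elliptic. Pulling back a holomorphic form from $B$, we get
\begin{equation}\label{KC}
K_C\sim6(P_1+P_2+P_3).
\end{equation}

\medskip
\emph{Step 4: $Z$ is smooth along $C$.}
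Let $\Ii$ be the ideal of $C$ in $Z$, and let $N=\Ii/(t)$ be its ideal in $H$. Since $H$ has multiplicity two and no embedded points, $N$ has square zero and is a line bundle on $C$. In other words, $H$ is a ribbon in the sense of \cite{BE}. By \eqref{cohH} we have $\chi(N)=-18$, so $\deg N=-9$. Multiplication defines a map
$$
N^{\otimes2}\longrightarrow (t)/t\Ii\cong\Oo_C(-D)
$$
between line bundles of degree $-18$. It is nonzero at $P_1$, so it is an isomorphism. This means that if $\Ii=(t,b)$ near a point of $C$, then $b^2$ is a unit times $t$, and $\Ii=(b)$. As $C$ is smooth, the maximal ideal of this point on $Z$ has two generators.

\medskip
\emph{Step 5: $2D|_C\sim2K_C$.}
If $q_1$ and $q_2$ both vanished on $C$, they would be independent invariant sections of $N(2D)$. This bundle has degree $27$, contrary to \eqref{gon}. So some $q_j$ cuts out a divisor of degree $36$ on $C$. Since $C$ is given by $\gamma=0$ at $P_1$, the order of $q_j$ at each $P_i$ is at least $12$. Hence $2D|_C\sim12(P_1+P_2+P_3)$, and we conclude by \eqref{KC}.
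\end{proof}

\section{Proof of the theorem}\label{proof}
We use the equivariant minimal model theorem for surfaces, see \cite[Example 2.18]{KM} and \cite[Section 4]{FH}. It says that a smooth projective surface with an action of a finite group can be blown down, by repeatedly contracting an orbit of disjoint $(-1)$-curves, to a surface of one of three kinds: an equivariant conic bundle over a smooth curve, a del Pezzo surface, or a surface with nef canonical class.

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $Z$ is connected, Cohen--Macaulay, and smooth along a hyperplane section. So its singularities are isolated, and it is a normal irreducible surface. Let $\pi\colon X\to Z$ be the minimal resolution, with the induced action of $G$. On $X$ the curve $C$ is nef, $2C\sim\pi^*D$, and $C^2=K_XC=9$ by Proposition \ref{double} and adjunction.

\medskip
By \eqref{coh} and the Leray spectral sequence, $p_g(X)=0$ and $q(X)$ is the length of $R^1\pi_*\Oo_X$. This length is divisible by $21$. On the other hand, $H^1(\Oo_X(-C))=0$ by Kawamata--Viehweg vanishing, so $q(X)\leq g(C)=10$. Hence $q(X)=0$.

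If $g_3$ has $n$ fixed points, then exactly $3+7n$ points of $X$ have nontrivial stabilizer. Since $3$ divides $n$, the Euler number of $X$ is $3$ modulo $21$. Noether's formula and the Hodge index theorem give
\begin{equation}\label{cong}
K_X^2\equiv9\pmod{21},\qquad K_X^2\leq9.
\end{equation}

\medskip
Let $\rho\colon X\to X_0$ be an equivariant blow-down as above, and let $E$ be a curve in the first contracted orbit. We claim that its stabilizer is trivial. Suppose that an element of order three preserves $E$, with eigenvalues $\lambda,\mu$ at the image point. Then it has fixed points on $E$ with eigenvalues $(\lambda,\mu/\lambda)$ and $(\mu,\lambda/\mu)$. Both products are $1$ by Lemma \ref{three}, so $\lambda=\mu=1$, which is absurd. If $g_7$ preserves $E$, then $E$ contains two of the $P_i$. So it meets $g_3E$ and must equal it, which we have just excluded.

Thus the orbit consists of $21$ disjoint curves, and they avoid all fixed points. The fixed points are unchanged by the contraction, so the same argument applies at every step. Let $r$ be the number of steps. Let $b_j\geq0$ be the intersection number of $C$ with the total transform of a curve in the $j$th orbit, and put $b=\sum b_j$. If $r>0$ then $b_1>0$, because $\pi$ contracts no $(-1)$-curve. We have
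\begin{equation}\label{nine}
9=K_XC=(\rho^*K_{X_0})C+21b.
\end{equation}

\medskip
Suppose that $X_0$ is a conic bundle. Its base is $\Cc\Pp^1$, on which $G$ cannot act faithfully. Then $g_7$ preserves every fiber and has infinitely many fixed points, a contradiction.

Suppose that $X_0$ is a del Pezzo surface. Its degree $K_X^2+21r$ is $9$ by \eqref{cong}, so $X_0=\Cc\Pp^2$. By \eqref{nine} the plane curve $\rho(C)$ has degree $7b-3$, so $b>0$. The equality $C^2=9$ becomes
$$
7b^2-6b=3\sum b_j^2\leq3b^2.
$$
The inequality forces $b=1$, and then the equality reads $1=3$.

Therefore $K_{X_0}$ is nef. By \eqref{nine} we have $b=0$, so $X=X_0$. Then $K_X^2\geq0$, and \eqref{cong} gives $K_X^2=9$. Hence $X$ has Euler number $3$ and Betti numbers $1,0,1,0,1$. It has no curves of negative square, so $\pi$ is an isomorphism. Finally, $K_Z$ is numerically equivalent to $C$ and is thus ample. So $Z$ is a fake projective plane.

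\medskip
The class $M=2K_Z-D$ is numerically trivial. By adjunction and Proposition \ref{double},
$$
M|_C\sim2K_C-2D|_C\sim0.
$$
By Kodaira vanishing $H^1(\Oo_Z(M-C))=0$, so a nonzero section of $M|_C$ extends to $Z$. Hence $M\sim0$ and $D\sim2K_Z$. Since $R$ is Cohen--Macaulay, the ten coordinates form a basis of $H^0(\Oo_Z(D))$.
\end{proof}

\begin{remark}
Up to scaling, our tables agree with those of \cite{BK17} except for two misprints there, which do not occur in \cite{BK20}. In $eq_{19}$ a denominator $2$ is missing. In $eq_1$ the coefficient of $U_4U_5U_6$ should be $8(3+\ii\sqrt7)$ rather than $3+\ii\sqrt7$. The latter correction is necessary. Indeed, the seven equations used in Lemma \ref{seven} already define $Z$ near $P_1$, and the misprinted cubic would cut this germ down to the curve $y_1y_2y_3=0$.
\end{remark}

\begin{table}[htp]
\caption{The cubics of weights $0$ and $1$. Here $\bx=x_1x_2x_3$, $\by=y_1y_2y_3$, $\bz=z_1z_2z_3$, and $\Sigma f=f+f'+f''$.}
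\label{tab1}
\scriptsize
\renewcommand{\arraystretch}{1.35}
$$
\begin{array}{|rl|}
\hline
f_1=&\bx+2v\Sigma x_1^2y_2-4v^3\by\\
f_2=&w^2t^3+sv(\bz-2\bx-8\by)+4t\Sigma x_1y_1-2v^2t\Sigma x_1z_1\\
f_3=&w^5t^3-16w\bx+64\by-2w^6\bz+32\Sigma x_2y_1^2+2sw^2t\Sigma x_1z_1+8w\Sigma x_1^2z_2\\
f_4=&-wtx_3(4y_3+z_3)+4(\bx+x_1y_3z_3+y_2z_1z_3)+8(y_2y_3z_1-x_1^2y_2-x_3y_2^2)\\
f_7=&-4v^2\bx+4w(x_3y_2z_2-tx_2y_2+4\by)-w^2tx_1z_1+2w(x_3z_2^2-tx_2z_2)\\
&+4(x_2y_1z_1+y_3z_1z_2-x_1^2z_2-2y_1y_3z_2)\\
f_{10}=&2v^4\bx+4v^3(x_1^2y_2+2\by)-4t(x_2y_2+x_3y_3)-8vx_3y_2^2-2w^2tx_1z_1-4x_1^2z_2\\
&-wz_2(tx_2+4y_1z_3)+8wx_3y_2z_2-16y_1y_3z_2-2v^2x_3z_2^2-8y_1y_2z_3+2x_1z_3^2\\
&+2v(2y_3z_1z_2+4y_2z_1z_3+4y_2y_3z_1+\bz)\\
\hline
f_{13}=&-4sx_1^2x_3-sw^3tx_2x_3+4swty_3^2+2t^2z_1+8vx_1y_1z_1+4w^3x_2y_2z_1\\
&+8wx_3y_3z_1+(2-5w)x_1z_1^2-4x_2z_1z_2+6wx_3z_1z_3\\
f_{14}=&4x_1^2x_3-2w^2tx_1y_2+8x_3y_1y_3-8y_2^2y_3+2wx_2y_2z_1-4x_3y_3z_1\\
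&-2wx_3^2z_2-2vty_3z_3+w^3x_3z_1z_3\\
f_{15}=&2v^2x_1^2x_3-2w^2tx_2x_3-4vtx_1y_2-4wx_3^2y_2+4x_1x_2y_3+4wty_3^2\\
&-2t^2z_1+wx_1z_1^2-2vtx_1z_2+2x_3z_1z_3\\
f_{16}=&w^2(x_2^3+x_1^2x_3)+2tx_2x_3-2wt^2y_1+4x_1y_1^2+4tx_1y_2+w^3x_1x_2y_3\\
&+4wx_3y_1y_3+tx_1z_2-w^2x_2z_1z_2+2wx_3y_1z_3\\
f_{17}=&-4wx_2^3-w^3tx_2x_3-4w^2x_3^2y_2+16vx_2y_1y_2-4wx_2y_2z_1-4x_1x_2z_3\\
&+4wx_3y_1z_3-16y_2^2z_3-8y_2z_2z_3\\
f_{18}=&4x_1^2x_3+w^3tx_2x_3+4wx_3^2y_2+4wx_1x_2y_3-16vy_2^2y_3+4x_2y_2z_1\\
&-8x_3y_3z_1-8vy_2y_3z_2-4x_3z_1z_3\\
f_{19}=&w^3t^2y_1-4x_2y_2z_1-wx_1z_1^2+2tx_1z_2-2x_2z_1z_2+v^3x_1x_2z_3\\
&+2vx_3y_1z_3+2vty_3z_3+2x_3z_1z_3+z_2^2z_3+tz_3^2\\
f_{20}=&4wx_1^2x_3+2vtx_2x_3-4t^2y_1+4v^2x_1y_1^2-4stx_1y_2+8vx_2y_1y_2\\
&-v^3tx_1z_2+2v^3x_3^2z_2+8y_2z_2z_3+4z_2^2z_3\\
f_{21}=&vx_1^2x_3-2tx_1y_2-4x_3y_1y_3-4ty_3^2+2x_1y_1z_1+2vx_2y_2z_1+x_1z_1^2\\
&-tx_1z_2+wx_3^2z_2+vx_2z_1z_2-vx_3z_1z_3\\
f_{22}=&-4x_1^2x_3+8x_2y_1y_2-4x_1x_2y_3+4wty_3^2+wtx_1z_2+4x_2y_1z_2\\
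&-4y_2y_3z_2+2x_1x_2z_3-4x_3y_1z_3+2wty_3z_3\\
f_{23}=&w^2(x_2^3+x_1^2x_3)-4wx_1y_1^2-w^4x_1x_2y_3-2wx_1y_1z_1+wx_3^2z_2\\
&+4x_2y_1z_2-4vy_2y_3z_2+2x_2z_1z_2+2x_1x_2z_3\\
f_{24}=&tx_2x_3-wt^2y_1+2vtx_1y_2+2vx_1x_2y_3+tx_1z_2-2x_3^2z_2-2x_2y_1z_2\\
&+2vy_2y_3z_2+2y_2z_2z_3+z_2^2z_3\\
\hline
\end{array}
$$
\end{table}

\begin{table}[htp]
\caption{The cubics of weight $6$.}
\label{tab2}
\scriptsize
\renewcommand{\arraystretch}{1.35}
$$
\begin{array}{|rl|}
\hline
f_{25}=&-w^4t^2x_1+4w^5x_2^2x_3+32x_3y_1y_2-12w^2x_1x_3y_3+16wy_1^2y_3-4wtx_2z_1\\
&-16x_3y_1z_2+4wty_3z_2-8x_3z_1z_2+8vx_1x_3z_3+8y_1z_1z_3\\
f_{26}=&-w^4t^2x_1-4wx_2^2x_3-8v^3x_1x_2y_2+4w^4x_1x_3y_3+48y_1^2y_3+8v^2x_2y_3^2\\
&+8x_1^2z_1-2vtx_2z_1+32y_1y_3z_1-4v^3x_1x_2z_2-4ty_3z_2+8y_1z_1z_3\\
f_{27}=&-w^3t^2x_1-4wx_2^2x_3+16vx_3y_1y_2+4w^3x_1x_3y_3+16y_1^2y_3+16ty_2y_3\\
&+4ty_3z_2-8x_1x_3z_3+8ty_2z_3+4tz_2z_3\\
f_{28}=&4x_2^2x_3+w^2tx_3^2-4wx_1x_2y_2+4wx_3y_1y_2+16y_2^3+4wx_3y_2z_1\\
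&+8y_2^2z_2-w^2x_1x_3z_3+4x_2y_3z_3\\
f_{29}=&w^2x_2^2x_3-w^3tx_2y_1+4x_1x_2y_2-4x_2y_3^2+tx_2z_1-wx_1x_2z_2+4y_2^2z_2\\
&-w^2x_1x_3z_3+4wy_1^2z_3-4x_2y_3z_3+2wy_1z_1z_3-tz_2z_3+w^2x_2z_3^2\\
f_{30}=&4x_2^2x_3+4vx_1^2y_1+4v^2x_1x_2y_2-4v^4y_1^2y_3-4v^2x_2y_3^2+2vx_1^2z_1\\
&-4x_1x_2z_2-8x_3y_1z_2+v^4ty_3z_2+v^2x_3z_1z_2+2x_1x_3z_3-2v^2x_2y_3z_3\\
f_{31}=&-4vx_1^2y_1-2x_1x_2y_2-4vx_3y_1y_2+8y_2^3-8vy_1^2y_3+2wty_2y_3-2x_1^2z_1\\
&+2wy_3z_1^2+4x_3y_1z_2-2ty_3z_2-2y_2z_2^2+wz_1^2z_3\\
f_{32}=&w^3t^2x_1+2w^2tx_3^2+8w^2x_3y_1y_2-4w^3x_1x_3y_3-16y_1^2y_3-16ty_2y_3\\
&+16x_2y_3^2+2wtx_2z_1+4wx_1x_2z_2-4ty_3z_2-2w^3x_1x_3z_3+8x_2y_3z_3\\
f_{33}=&w^3t^2x_1+8w^2x_1^2y_1+16x_1x_2y_2+4vx_1x_3y_3-4swty_2y_3-4w^4x_1^2z_1-swtx_2z_1\\
&+4sx_3y_2z_1-4sy_3z_1^2+12x_1x_2z_2-4sty_3z_2-(9+s)x_1x_3z_3-2sz_1^2z_3\\
f_{34}=&w^3t^2x_1+24x_1x_2y_2-16wx_3y_1y_2+16y_1^2y_3+(1+5s)x_1^2z_1+16w^2y_1y_3z_1\\
&-4swx_1x_2z_2-12wx_3y_1z_2-(8+4s)ty_3z_2-2w^5x_1x_3z_3-8wx_2y_3z_3-8vy_1z_1z_3\\
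f_{35}=&-2w^3x_2^2x_3-w^5tx_2y_1-8x_1x_2y_2-4w^3x_3y_1y_2-8x_2y_3^2-wtx_2z_1\\
&-2wx_1x_2z_2-8y_2^2z_2-4wy_1^2z_3-w^2x_2z_3^2\\
f_{36}=&2wtx_3^2+2w^2tx_2y_1+4vx_1x_3y_3+16y_1^2y_3+4v^2x_2y_3^2+tx_2z_1+8y_1y_3z_1\\
&-swx_1x_2z_2-4y_2^2z_2+2x_1x_3z_3+4vty_2z_3+2y_1z_1z_3-stz_2z_3\\
\hline
\end{array}
$$
\end{table}

\clearpage
\end{document}
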